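\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\T{{\mathbb T}}\def\Z{{\mathbb Z}}\def\N{{\mathbb N}}
\def\R{{\mathbb R}}\def\Q{{\mathbb Q}}
\def\e{\varepsilon}\def\F{{\mathcal F}}\def\C{{\mathcal C}}\def\I{{\mathcal I}}
\def\LQC{{\rm LQC}}

\begin{document}
\title{A description of the metrizable and the separable Mackey groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A locally quasi-convex abelian group $G$ is a \emph{Mackey group} if its topology is the finest locally quasi-convex one with the given dual $G^\wedge$. Dikranjan, Mart\'in-Peinador and Tarieladze found metrizable groups which are not Mackey. We show that a metrizable $G$ is Mackey if and only if either every weak$^*$ compact set $K\subset G^\wedge$ is equicontinuous, or every such $K$ has a finite multiple $mK$. For separable groups, metrizable or not, we describe both the Mackey groups and the groups which admit a Mackey topology. The dichotomy fails for a group of weight $\aleph_1$.

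It follows that a countable group of infinite exponent has a Mackey topology only if all its characters are continuous, and that a metrizable locally convex space has a Mackey group topology only if it is barrelled. For a compact metrizable group $X$, the group $c_0(X)$ with the product topology is Mackey exactly when $X$ is totally disconnected.
\end{abstract}
\maketitle

\section{Introduction}

By the Mackey--Arens theorem, a locally convex space has a finest locally convex topology with the same dual. A metrizable space already carries this topology. Both statements fail for groups, and our aim is to find out exactly when they hold.

All groups are abelian, and $\LQC$ is the class of Hausdorff locally quasi-convex groups. The group $G^\wedge$ of continuous characters of $G$ \emph{always carries the topology of pointwise convergence}. A group topology on $G$ is \emph{compatible} if it has the same continuous characters. The finest compatible locally quasi-convex topology, when it exists, is the \emph{Mackey topology}. If it is the original topology, $G$ is a \emph{Mackey group}. A group is \emph{$g$-barrelled} if all compact subsets of $G^\wedge$ are equicontinuous.

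\begin{theorem}[\cite{CMPT}]\label{cmpt}
Every $g$-barrelled group in $\LQC$ is Mackey. Complete metrizable groups and barrelled locally convex spaces are $g$-barrelled.
\end{theorem}

For a topological group $X$, let $c_0(X)$ be its group of null sequences, with the product topology $\mathfrak p_0$ or the uniform topology $\mathfrak u_0$. The following theorem showed that metrizability alone is not enough.

\begin{theorem}[{\cite[Theorem 7.5]{DMT}}]\label{dmt}
If $X\ne\{0\}$ is compact, connected and metrizable, then $(c_0(X),\mathfrak p_0)$ is not Mackey: $\mathfrak u_0$ is a strictly finer compatible locally quasi-convex Polish topology.
\end{theorem}

Further metrizable non-Mackey groups are the non-discrete linear topologies on $\Z$ \cite{AB} and certain locally convex spaces, even normed ones \cite{G1,G3}. By \cite{ABDM}, every metrizable bounded group in $\LQC$ is Mackey, while every unbounded group admits \emph{some} metrizable non-Mackey topology in $\LQC$. Au\ss enhofer \cite{A2} and Gabriyelyan \cite{G2} proved that the free abelian group over a convergent sequence has no Mackey topology at all; see \cite{A3,G5} for more examples and \cite{AD} for a survey. Gabriyelyan \cite{G4} described all compatible topologies as polar topologies, and derived from this general criteria for the Mackey property and for the existence of the Mackey topology.

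An internal description of Mackey groups is asked for at the end of \cite{DMT}. We give one for metrizable groups and for separable groups. It needs only one notion besides $g$-barrelledness.

\begin{definition}
A set $A\subset G^\wedge$ is \emph{slim} if $mA=\{m\chi:\chi\in A\}$ is finite for some $m\ge1$. The group $G$ is \emph{of bounded type} if all compact subsets of $G^\wedge$ are slim.
\end{definition}

\begin{theorem}\label{A}
A metrizable group $G\in\LQC$ is Mackey if and only if it is $g$-barrelled or of bounded type.
\end{theorem}

Let $\tau_g$ be the topology on $G$ of uniform convergence on the compact subsets of $G^\wedge$.

\begin{theorem}\label{B}
Let $G\in\LQC$ be separable.
\begin{itemize}
\item[(a)] If $G$ is of bounded type, it has a Mackey topology. It is a Mackey group if and only if all compact subgroups of $G^\wedge$ are equicontinuous.
\item[(b)] If $G$ is not of bounded type, it has a Mackey topology if and only if $\tau_g$ is compatible. It is a Mackey group if and only if it is $g$-barrelled.
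\end{itemize}
\end{theorem}

Part (a) is a simple extension of what is known for bounded groups \cite{AD}. Part (b) rests on the following result, which has no countability hypothesis on $G$.

\begin{theorem}\label{C}
Let $G$ be a Mackey group. Then either all metrizable compact subsets of $G^\wedge$ are slim, or all of them are equicontinuous.
\end{theorem}

In particular, Theorem \ref{dmt} becomes one case of a trichotomy.

\begin{theorem}\label{D}
Let $X\neq\{0\}$ be a compact metrizable group and $G=(c_0(X),\mathfrak p_0)$.
\begin{itemize}
\item[(a)] If $X$ is totally disconnected, $G$ is Mackey.
\item[(b)] If $X$ is connected, $G$ is not Mackey, and $\mathfrak u_0$ is its Mackey topology.
\item[(c)] In all other cases $G$ has no Mackey topology.
\end{itemize}
\end{theorem}

Sections 2 and 3 contain the tools, and Theorem \ref{A} is proved in Section 4. Theorems \ref{C} and \ref{B} are proved in Sections 5 and 6. The key point is to write a parametrization $k$ of a compact set as $(k+\phi)-\phi$, where both $k+\phi$ and $\phi$ are so close to parametrizing Kronecker sets that they create no new characters. Producing compatible topologies by maps into $c_0(\R/\Z)$ is an idea from \cite{DMT,G1}, and playing two such topologies against each other comes from \cite{A2,G2}. Section 7 gives applications and shows that a countability hypothesis is needed in Theorems \ref{A} and \ref{B}. We do not settle the \emph{existence} of the Mackey topology for all non-separable metrizable groups; see Section 8.

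\subsection*{Notation and terminology}
Let $\T=\R/\Z$ and let $\|t\|$ be the distance from $t$ to $0$. The same symbol denotes the supremum norm of $\T$-valued functions; real functions inside it are read modulo $1$. A subset of $\T$ is \emph{$\e$-dense} if every point is at distance less than $\e$ from it.

Throughout, $G\in\LQC$ and $\Gamma=G^\wedge$. For $A\subset\Gamma$ and $U\subset G$ put
$$p_A(x)=\sup_{\chi\in A}\|\chi(x)\|,\qquad U^\triangleright=\{\chi\in\Gamma:\|\chi(x)\|\le1/4\text{ for all }x\in U\},$$
with $p_\emptyset=0$. We write $A_j\to0$ if $p_{A_j}(x)\to0$ for every $x\in G$. For a map $a:T\to\Gamma$ and $x\in G$, the function $a[x]:T\to\T$ is defined by $a[x](c)=a(c)(x)$.

\section{Compact sets of characters}

We use the following standard facts \cite{A1,CMPT}. A set $A\subset\Gamma$ is equicontinuous iff $p_A$ is continuous, iff $A\subset U^\triangleright$ for a neighborhood $U$ of $0$. Such polars are compact. A homomorphism $G\to\T$ of norm at most $1/4$ on a neighborhood of $0$ is continuous. Every family of seminorms $p_A$ generates a locally quasi-convex topology, and a locally quasi-convex topology is generated by the $p_A$ with $A$ equicontinuous. In particular, every compatible locally quasi-convex topology is coarser than $\tau_g$.

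Slim sets and equicontinuous sets are both stable under subsets, translations, finite unions, sums and differences.

\begin{lemma}\label{adm}
Suppose that every $p_A$-continuous homomorphism $G\to\T$ lies in $\Gamma$. Then the seminorms $p_{A\cup F}$, with $F\subset\Gamma$ finite, generate a compatible topology. Hence $A$ is equicontinuous if $G$ is Mackey.
\end{lemma}

\begin{proof}
Let $\psi$ be a $p_{A\cup F}$-continuous character. Let $H$ be the Hausdorff completion of $(G,p_A)$, and let $N$ be the closure of the image of $G$ in $\T^F\times H$. Then $\psi$ induces a continuous character of $N$. Its restriction to $N\cap(\T^F\times\{0\})$ extends to a character $\kappa$ of $\T^F$. Since $\T^F$ is compact, the projection $N\to H$ is closed, hence a surjective quotient map. So $\psi-\kappa$ factors through a continuous character of $H$, and $\psi\in\langle F\rangle+\Gamma=\Gamma$.
\end{proof}

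\begin{proposition}\label{bt}
\begin{itemize}
\item[(a)] A slim set which is equicontinuous for a compatible topology lies in $F+H$, for a finite set $F\subset\Gamma$ and a compact subgroup $H\subset\Gamma$.
\item[(b)] If $G$ is of bounded type, the seminorms $p_{F\cup H}$, with $F,H$ as in {\rm(a)}, generate its Mackey topology.
\item[(c)] A metrizable group of bounded type is Mackey.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Choose $m$ and a finite $F\subset A$ with $mF=mA$, and put $A_0=\{\chi\in A-F:m\chi=0\}$. Then $A\subset F+A_0$. The annihilator of $A_0$ equals $\{x:p_{A_0}(x)<1/m\}$, so it is an open subgroup for the compatible topology. Its annihilator $H$ is a compact subgroup of $\Gamma$ containing $A_0$.

(b) A $p_H$-continuous character vanishes on the annihilator of $H$, so it lies in $H$ by duality in the compact group ${\rm Hom}(G,\T)$. A finite sum of compact subgroups is a compact subgroup. Thus the topology is compatible by Lemma \ref{adm}. By (a) it is finer than every compatible locally quasi-convex topology.

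(c) A compact subgroup $H$ is covered by countably many polars of neighborhoods. By Baire's theorem one of them has interior in $H$, so finitely many of its translates cover $H$. Hence $H$ is equicontinuous, and (b) applies.
\end{proof}

A sequence $(\xi_n)$ in $\Gamma$ is \emph{spread} if each slim set contains $\xi_n$ for only finitely many $n$. This holds whenever
$$n!\,\xi_n\notin\{n!\,\xi_1,\dots,n!\,\xi_{n-1}\}\quad\text{for all }n.$$
So, given non-slim sets $S_1,S_2,\dots$, we can choose a spread sequence with $\xi_n\in S_n$.

Let $\I$ be a family of sets stable under subsets and finite unions. For a compact space $K$, let $D_\I K$ be the set of points of $K$ with no neighborhood (in $K$) belonging to $\I$. This set is compact, it increases with $K$, and it is empty iff $K\in\I$. We iterate $D_\I$, taking intersections at limit ordinals, and denote the final value by $D_\I^\infty K$. The finite sets give the Cantor--Bendixson derivatives $K^{(\beta)}$. For the slim sets we write simply $D$.

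\begin{lemma}\label{image}
Let $u$ be a continuous map from a compact space $Y$ to a Hausdorff space. Let $Y=Y^0\supset Y^1\supset\cdots$ be a transfinite sequence of closed sets, with intersections at limit ordinals. Suppose that each point of $Y^\beta\setminus Y^{\beta+1}$ has a neighborhood in $Y^\beta$ whose image is in $\I$. Then $D^\beta_\I(u(Y))\subset u(Y^\beta)$ for all $\beta$.
\end{lemma}

\begin{proof}
A point of $u(Y)$ outside $u(Y^{\beta+1})$ has a closed neighborhood $W$ missing this set. By compactness, $W\cap u(Y^\beta)\in\I$. Thus $D_\I(u(Y^\beta))\subset u(Y^{\beta+1})$. The limit steps hold because $u$ commutes with decreasing intersections of compact sets.
\end{proof}

\section{Almost independent characters}

The first lemma is a variant of Kronecker's approximation theorem.

\begin{lemma}\label{fresh}
Let $A\subset\Gamma$ with $eA$ finite, let $\e>0$, and put $m=e\cdot\lceil1/\e\rceil!$. Let $S_1,\dots,S_n\subset\Gamma$ be such that every $mS_j$ is infinite, and let $\delta>0$. Then there are $\chi_j\in S_j$ such that, for all $t_1,\dots,t_n\in\T$, some $y\in G$ satisfies
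$$p_A(y)<\delta,\qquad\|\chi_j(y)-t_j\|<\e\quad(1\le j\le n).$$
In particular, if $A$ is slim and no $S_j$ is slim, this holds for all $\e,\delta>0$.
\end{lemma}

\begin{proof}
We first treat one set $S$, with accuracy $\e/2$. Looking for $y$ in $eG$ and replacing $A,S$ by $eA,eS$, we may assume that $A$ is finite and $e=1$.

Suppose the claim fails. Then there are $\chi_i\in S$, with the $m\chi_i$ pairwise distinct, and $t_i\in\T$ such that $\|\chi_i(y)-t_i\|\ge\e/2$ whenever $p_A(y)<\delta$. Let $N_i$ be the closure of the image of $G$ in $\T^A\times\T$ under $A$ and $\chi_i$. Passing to a subsequence, we may assume that $t_i\to t$ and that $N_i$ tends in the Hausdorff metric to a closed subgroup $N$.

The closed subgroup $\{s:(0,s)\in N\}$ misses the open ball of radius $\e/2$ about $t$. So it is finite, of order $d\le1/\e$. Hence the character $(0,s)\mapsto ds$ of $\{0\}\times\T$ extends to a character $\kappa$ of $\T^A\times\T$ vanishing on $N$. As $\T$ has no small subgroups, $\kappa$ vanishes on $N_i$ for all large $i$. This means that $d\chi_i$ is eventually constant, which is impossible since $d$ divides $m$.

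For $n$ sets, choose the $\chi_j$ successively. Apply the case just proved to $S_j$ and $A\cup\{\chi_1,\dots,\chi_{j-1}\}$, with $\min(\delta,\e/2)/n$ in place of $\delta$; the integer $e$ does not change. Then take $y=y_1+\dots+y_n$, where $y_j$ is chosen to bring $\chi_j(y_1+\dots+y_j)$ within $\e/2$ of $t_j$.
\end{proof}

Repeating each $S_j$ finitely many times, we obtain:

\begin{corollary}\label{osc}
Let $A$ be slim, let $S_1,\dots,S_n$ be non-slim, and let $y_0\in G$ and $\e>0$. Then there are $y\in G$ with $p_A(y-y_0)<\e$ and finite sets $Q_j\subset S_j$ such that each set $\{q(y):q\in Q_j\}$ is $\e$-dense.
\end{corollary}

The next lemma is an approximate form of the computation of $c_0(\T)^\wedge$ in \cite{DMT}.

\begin{lemma}\label{tail}
Let $G$ be Mackey and let $a:T\to\Gamma$ be a map. Let $\F_1\supset\F_2\supset\cdots$ be vector spaces of bounded real functions on $T$ such that:
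\begin{itemize}
\item[(i)] for each $f\in\F_1$ there is $n$ with $fg=0$ for all $g\in\F_n$;
\item[(ii)] for each $\e>0$ there is $n$ such that every $f\in\F_n$ satisfies $\|a[y]-f\|\le\e$ for some $y\in G$;
\item[(iii)] for all $n$ and $\e>0$ there is a neighborhood $U$ of $0$ such that every $x\in U$ satisfies $\|a[x]-f\|\le\e$ for some $f\in\F_n$ with $|f|\le1$.
\end{itemize}
Then $A=a(T)$ is equicontinuous.
\end{lemma}

\begin{proof}
By Lemma \ref{adm}, it is enough to rule out a $p_A$-continuous character $\psi\notin\Gamma$. Choose $M\in\N$ such that $p_A(x)\le2/M$ implies $\|\psi(x)\|\le1/8$, and put $\e=M^{-2}$.

Let $n$ be large. The set $U$ in (iii) contains an $x$ with $\|\psi(x)\|>1/4$. Take the corresponding $f\in\F_n$ and, by (ii), a $y$ with $\|a[y]-f/M\|\le\e$. Then $p_A(x-My)\le(M+1)\e\le2/M$, whence $\|\psi(y)\|>1/(8M)$.

By (i) we can obtain in this way $y_1,\dots,y_M$ whose functions $f_1,\dots,f_M$ have disjoint supports. Every signed sum $z$ of distinct $y_j$ has $p_A(z)\le1/M+M\e=2/M$, so $\|\psi(z)\|\le1/8$. After changing signs, $\psi(y_j)$ is represented by some $s_j\in(1/(8M),1/8]$. But then one of the sums $s_1+\dots+s_j$ lies in $(1/8,1/4]$, a contradiction.
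\end{proof}

\section{Metrizable groups}

In this section $G$ is metrizable, and $E_1\subset E_2\subset\cdots$ are the polars of a decreasing base at $0$. They are compact, they cover $\Gamma$, and each equicontinuous set lies in one of them.

A sequence $(\xi_n)$ in $\Gamma$ is \emph{escaping} if each $E_j$ contains $\xi_n$ for only finitely many $n$. It is \emph{tame} if $\limsup_n\|\xi_n(x)\|$ tends to $0$ as $x\to0$. Subsequences and sums of tame sequences are tame.

\begin{lemma}\label{tame}
If $G$ is neither $g$-barrelled nor of bounded type, then $\Gamma$ contains a sequence which is tame, escaping and spread.
\end{lemma}

\begin{proof}
Let $\I$ be either the family of equicontinuous sets or that of slim sets, and take a compact $K\notin\I$. By Baire's theorem, some point of $D_\I K$ has a closed neighborhood $W$ in $K$ such that $W\cap D_\I K$ lies in some $E_j$. Since $W\notin\I$, it contains an escaping, respectively a spread, sequence $(\xi_n)$. All cluster points of this sequence lie in $W\cap D_\I K$. Hence $\limsup_n\|\xi_n(x)\|\le p_{E_j}(x)$, and the sequence is tame.

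So we have a tame escaping sequence $(\eta_n)$ and a tame spread sequence $(\chi_n)$. If $\{\eta_n\}$ is not slim, take a spread subsequence of $(\eta_n)$. If $\{\chi_n\}$ is not equicontinuous, take an escaping subsequence of $(\chi_n)$. In the remaining case take $(\chi_n+\eta_n)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Sufficiency follows from Theorem \ref{cmpt} and Proposition \ref{bt}(c). For necessity, suppose that $G$ is Mackey and that $(\xi_n)$ is as in Lemma \ref{tame}. We choose characters $a(j)$ and finite sets $X_j\subset G$ recursively. (A related diagonal selection is used for another purpose in \cite{H}.)

By compactness of a finite power of $\T$, there is an infinite set $I\subset\{j,j+1,\dots\}$ such that
$$\|(\xi_u-\xi_v)(y)\|<2^{-j}\qquad(u,v\in I,\ y\in X_1\cup\dots\cup X_{j-1}).$$
Fix $v\in I$. The set $S=\{\xi_u-\xi_v:u\in I\}\setminus E_j$ is not slim, because $(\xi_n)$ is escaping and spread. Lemma \ref{fresh} and the compactness of $\T$ give $a(j)\in S$ and a finite set $X_j$ such that $a(j)(X_j)$ is $2^{-j}$-dense and $\|a(i)(y)\|<2^{-j}$ for $i<j$, $y\in X_j$.

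Every function on $\N$ supported by $\{j\}$ is now within $2^{-j}$ of $a[y]$ for some $y\in X_j$. Let $\F_n$ consist of the finitely supported real functions on $\N$ vanishing on $\{1,\dots,n\}$. Conditions (i) and (ii) of Lemma \ref{tail} hold. So does (iii), since
$$\limsup_j\|a(j)(x)\|\le2\limsup_n\|\xi_n(x)\|$$
and $(\xi_n)$ is tame. Thus $a(\N)$ is equicontinuous. This contradicts $a(j)\notin E_j$ for all $j$.
\end{proof}

\section{Null sequences of slim sets}

In Sections 5 and 6 we assume that \emph{$G$ is Mackey and $\Gamma$ contains a non-slim metrizable compact set}. This set has a point all of whose neighborhoods are non-slim. Translating, we get a spread null sequence $(l_n)$ in $\Gamma$. The compact sets $L_r=\{0\}\cup\{l_n:n\ge r\}$ are not slim, and $L_r\to0$.

Given maps $k,\phi:T\to\Gamma$, we write
$$a_i=\phi+ik\qquad(i=0,1).$$
If $a_0(T)$ and $a_1(T)$ are equicontinuous, then so is $k(T)$.

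\begin{lemma}\label{blocks}
Let $T$ be the topological sum of zero-dimensional metrizable compact spaces $T_1,T_2,\dots$. Let $k:T\to\Gamma$ be continuous, with each $k(T_j)$ slim and $k(T_j)\to0$. Assume that all $T_j$ are finite, or that all slim metrizable compact subsets of $\Gamma$ are equicontinuous. Assume also that there are sets $P_r\to0$ with the following property.
\begin{itemize}
\item[(M)] For all $r$, $\e>0$, slim $A$ and compact open $B\subset T$, there is a continuous $\theta:B\to P_r$ with slim image such that every $f\in C(B,\T)$ satisfies $\|\theta[y]-f\|<\e$ for some $y$ with $p_A(y)<\e$.
\end{itemize}
Then $k(T)$ is equicontinuous.
\end{lemma}

\begin{proof}
Consider the triples $(i,n,f)$, where $i\in\{0,1\}$, $n\in\N$, and $f:T\to\Q/\Z$ is locally constant with compact support. List them in a sequence indexed by $r\ge0$, each infinitely often.

We construct compact open sets $\emptyset=B_0\subset B_1\subset\cdots$ with $T_r\subset B_r$, elements $y_r\in G$, and a continuous map $\phi$ with $\phi(B_r)$ slim. We arrange that, for $i=0,1$ and $r\ge1$,
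\begin{equation}\label{inv1}
\text{each $f\in C(B_r,\T)$ vanishing on $B_{r-1}$ is within $2^{-r}$, on $B_r$, of some $a_i[y]$.}
\end{equation}
By successive corrections on $B_{n+1},\dots,B_r$, it follows that each $f\in C(B_r,\T)$ vanishing on $B_n$ is within $2^{-n}$, on $B_r$, of some $a_i[y]$.

Suppose that $B_r$, $\phi|_{B_r}$ and the $y_t$ with $t<r$ are given. Put $\e=2^{-r-1}$ and let $(i,n,f)$ be the $r$-th triple. Call it \emph{ready} if $n\le r$ and $f$ vanishes outside $B_r\setminus B_n$. In that case choose $y$ with $a_i[y]$ within $2^{-n}$ of $f$ on $B_r$. Otherwise put $y=0$.

Take $s>r$ with $p_{L_s}(y_t)<\e$ for all $t<r$. Corollary \ref{osc} gives $y_r$ and a finite $Q\subset L_s$ such that $p_{a_i(B_r)}(y_r-y)<\e$ and the values of $Q$ at $y_r$ are $\e$-dense. Choose $B_{r+1}\supset B_r\cup T_{r+1}$ so large that $k[y_r]$ has norm less than $\e$ outside it. On $B=B_{r+1}\setminus B_r$ choose a locally constant map $q:B\to Q$ with
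$$\|(q+ik)[y_r]\|<\e.$$
Now take $s'>r$ with $p_{P_{s'}}(y_t)<\e$ for all $t\le r$. Apply (M) to $s'$, $\e/2$, $B$ and
$$A=a_0(B_r)\cup a_1(B_r)\cup Q\cup(Q+k(B)),$$
and put $\phi=q+\theta$ on $B$. Then \eqref{inv1} holds for $r+1$, and the recursion continues.

Suppose the $r$-th triple is ready. The norm of $a_i[y_r]-f$ is at most $2^{-n}+\e$ on $B_r$ and at most $2\e$ on $B_{r+1}\setminus B_r$. On each later set $B_{t+1}\setminus B_t$ it is at most $\e+2\cdot2^{-t-1}\le2\e$. Hence $\|a_i[y_r]-f\|\le2^{1-n}$ on all of $T$.

Let $\F_n$ consist of the locally constant real functions with compact support that vanish on $B_n$. Condition (i) of Lemma \ref{tail} is clear. Condition (ii) holds for both $a_i$ by the last estimate, since a triple $(i,n,f)$ with $f|_{B_n}=0$ is ready for all large $r$. Finally, $a_i(B_n)$ is equicontinuous by hypothesis, and each $a_i[x]$ is continuous and vanishes at infinity. This gives (iii). So $a_0(T)$ and $a_1(T)$ are equicontinuous.
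\end{proof}

\begin{proposition}\label{round}
\begin{itemize}
\item[(a)] Every null sequence in $\Gamma$ is equicontinuous.
\item[(b)] If $K\subset\Gamma$ is compact metrizable and some $mK$ is equicontinuous, then $K$ is equicontinuous. In particular, this holds if $K$ is slim.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Apply Lemma \ref{blocks} with $T=\N$ and $P_r=L_r$. Property (M) is Lemma \ref{fresh}.

(b) Fix a metric on $K$ and finite $2^{-n}$-nets $F_n\subset K$, $n\ge0$. For $\chi\in F_{n+1}$ choose $\chi'\in F_n$ within $2^{-n}$ of $\chi$. By uniform continuity of the evaluations on $K$, the set $F_0$ and all the differences $\chi-\chi'$ form a null sequence $N$.

Let $p_N(x)<1/(4m)$ and $p_{mK}(x)<\e\le1/4$. Each $\chi(x)$ with $\chi\in K$ is within $\e/m$ of a point of $\frac1m\Z/\Z$. By induction on $n$, this point is $0$ for $\chi\in F_n$. By density, $p_K(x)\le\e/m$. Now use (a).
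\end{proof}

The next two proofs build maps by refining partitions. Let $B$ be a zero-dimensional compact metric space and $P$ a compact metric space. Let $\C_0,\C_1,\dots$ be finite partitions of $B$ into non-empty clopen \emph{cells}, each partition refining the previous one. Suppose that each $C\in\C_r$ has a \emph{label} $\lambda_C\in P$ and an open set $O_C\ni\lambda_C$ of diameter at most $2^{-r}$. Suppose also that $\overline{O_{C'}}\subset O_C$ whenever $C'\in\C_{r+1}$ lies in $C\in\C_r$. Then there is a unique continuous \emph{limit map} $B\to P$ sending each cell $C$ into $O_C$. We always choose the sets $O_C$ small enough for this.

\begin{proposition}\label{slimseq}
If $K_j\subset\Gamma$ are non-empty slim metrizable compact sets and $K_j\to0$, then $\bigcup_jK_j$ is equicontinuous.
\end{proposition}

\begin{proof}
For a countable compact space $Y$, let $h(Y)$ be the least $\beta$ with $Y^{(\beta)}=\emptyset$. For an uncountable metrizable one put $h(Y)=\infty$. By Lemma \ref{image}, $h$ does not increase under continuous surjections.

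Choose $m_0,r_0$ minimizing $\sup_{j\ge r_0}h(m_0K_j)$. The set $\{0\}\cup\bigcup_jK_j$ is compact with a countable network, hence metrizable. So Proposition \ref{round}(b) allows us to replace our sequence by $(m_0K_j)_{j\ge r_0}$. After this replacement,
$$\eta=\sup_{j\ge r}h(mK_j)\quad\text{does not depend on $m$ and $r$.}$$
If $\eta=\infty$, let $T_j$ be a Cantor set and let $k$ map it continuously onto $K_j$. Otherwise let $T_j=K_j$ and let $k$ be the inclusion on each $T_j$. Put $P_r=L_r+\bigcup_{j\ge r}K_j$. By Lemma \ref{blocks} and Proposition \ref{round}(b), it remains to check (M). It suffices to do so with error $2\e$.

Let $r,\e,A$ and $B\ne\emptyset$ be given, and let $m$ be the integer of Lemma \ref{fresh} for $A$ and $\e$. Let $\rho(c)$ be the Cantor--Bendixson rank of $c\in B$, with $\rho=\infty$ in the Cantor case, and put $\gamma=\max\rho$. Since $\eta$ does not depend on $m$ and $r$, there is $j\ge r$ with $(mK_j)^{(\gamma)}\neq\emptyset$. Let $D_m$ be the derivative associated with the sets $S$ for which $mS$ is finite. By Lemma \ref{image} there is $\chi\in D_m^\gamma K_j$.

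Each of our cells $C$ will have a marked point $z_C$. In the countable case we require all other points of $C$ to have smaller rank. Every clopen set can be partitioned into arbitrarily small cells of this kind. We keep the following property at every stage $s$:
\begin{equation}\label{inv2}
\text{for each $g:\C_s\to\T$ there is $y$ with $p_A(y)<\e$ and $\|\lambda_C(y)-g(C)\|<\e$ for all $C\in\C_s$.}
\end{equation}
Take any such partition $\C_0$. Lemma \ref{fresh} gives labels in $\chi+F$, for some finite $F\subset L_r$, which satisfy \eqref{inv2}. Put $P=K_j+F$ and $P^\beta=D_m^\beta K_j+F$. We shall also keep $\lambda_C\in P^{\rho(z_C)}$.

Suppose the labels of $\C_s$ are given. By compactness of $\T^{\C_s}$, there are $\delta>0$ and a finite $X\subset G$ such that \eqref{inv2} holds with $y\in X$ and with $\e-\delta$ in place of $\e$. Choose $O_C$ so that $\|\xi(y)-\lambda_C(y)\|<\delta$ for $\xi\in O_C$ and $y\in X$.

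Partition each $C$ into cells of diameter less than $2^{-s}$. The cell containing $z_C$ keeps this marked point and the label $\lambda_C$. For any other cell $C'\subset C$, either $\rho(z_{C'})<\rho(z_C)$ or both ranks are $\infty$. So $m(O_C\cap P^{\rho(z_{C'})})$ is infinite. Choose the new labels in the sets $O_C\cap P^{\rho(z_{C'})}$ by Lemma \ref{fresh}, applied with $\delta$ and with $A$ enlarged by the old labels. This enlargement does not change $m$. Adding the elements supplied by the lemma to those of $X$ gives \eqref{inv2} for $s+1$.

The limit map $\theta:B\to P\subset P_r$ has slim image. By the choice of the $O_C$, each function constant on the cells of some $\C_s$ is within $\e$ of some $\theta[y]$ with $p_A(y)<\e$. Such functions are dense in $C(B,\T)$, so (M) follows.
\end{proof}

\section{Metrizable compact sets of characters}

Fix a non-empty metrizable compact set $K\subset\Gamma$ and a continuous map $k$ from the Cantor set $T$ onto $K$. We first treat the case $D^\infty K\ne\emptyset$, by Kaufman's category method for constructing Kronecker sets \cite{K}.

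\begin{lemma}\label{perfect}
If $P=D^\infty K$ is non-empty, then $K$ is equicontinuous.
\end{lemma}

\begin{proof}
No non-empty open subset of $P$ is slim. For $f\in C(T,\T)$, $\e>0$ and $i\in\{0,1\}$, consider the open set
$$\{\phi\in C(T,P):\|(\phi+ik)[y]-f\|<\e\text{ for some }y\in G\}.$$
We claim that it is dense. Locally constant maps are dense in $C(T,P)$, so let $\phi_0$ be one, and let $O_1,\dots,O_n$ be given neighborhoods of its values. By Corollary \ref{osc}, there is $y$ such that the values of each $O_j$ at $y$ are $\e$-dense. So there is a locally constant $\phi$ in our set which takes values in $O_j$ wherever $\phi_0$ takes its $j$-th value. This proves the claim.

As $C(T,\T)$ is separable, Baire's theorem gives $\phi$ such that $\{a_i[y]:y\in G\}$ is dense in $C(T,\T)$ for $i=0,1$. A $p_{a_i(T)}$-continuous character $\psi$ of $G$ therefore induces a continuous character of $C(T,\T)$.

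The map $C(T,\R)\to C(T,\T)$ is onto. So this character is given by a signed Radon measure which takes integer values on clopen sets. Such a measure has finite support: otherwise infinitely many disjoint clopen sets would have non-zero integer measure. Thus it is an integer combination of point masses, and $\psi\in\langle a_i(T)\rangle\subset\Gamma$. By Lemma \ref{adm}, both sets $a_i(T)$ are equicontinuous.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
We must show that $K$ is equicontinuous. By Lemma \ref{perfect} we may assume that $D^\alpha K\neq\emptyset=D^{\alpha+1}K$ for some ordinal $\alpha$. We use induction on $\alpha$. The case $\alpha=0$ is Proposition \ref{round}(b), so let $\alpha\ge1$.

\smallskip
\emph{Step 1: ranks and cores.} For $\beta=\beta_0+n$, with $\beta_0$ zero or a limit ordinal and $n$ finite, put $\bar\beta=\beta_0+2n$. Then $\beta<\gamma$ implies $\bar\beta+2\le\bar\gamma$.

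If $Y\subset\Gamma$ is compact and $\chi\in D^\beta Y$, then $\chi+L_1\subset D^\beta(Y+L_1)$, and so $\chi\in D^{\beta+1}(Y+L_1)$. Hence a suitable finite sum $P=K+L_1+\dots+L_1$ is a metrizable compact set with $D^{\bar\alpha+2}P\neq\emptyset$. Write $P^\beta=D^\beta P$.

For $c\in T$, let $\rho(c)$ be the largest $\beta$ with $k(c)\in D^\beta K$. On a non-empty clopen set $C$, the function $\rho$ attains a maximum $\rho(C)$. It does so on a compact set $Z_C$, which we call the \emph{core} of $C$. The compact set $k(Z_C)$ is locally slim, hence slim.

\smallskip
\emph{Step 2: construction of $\phi$.} Put $\e_r=2^{-r}$. We build partitions $\C_r$ of $T$, starting with $\C_0=\{T\}$, and labels $\lambda_C\in P^{\overline{\rho(C)}+2}$.

Each $C\in\C_r$ will have an \emph{heir} $C^*\in\C_{r+1}$ with the same core and the same label. The other cells of $\C_{r+1}$ are called \emph{new}; the cell of $\C_0$ is not new. Every point of a cell of $\C_r$, $r\ge1$, will be within $\e_r$ of its core, and new cells of $\C_r$ will have diameter less than $\e_r$. A function $g:\C_r\to\T$ is called \emph{new} if it vanishes on all cells that are not new. With $A_r=\bigcup_{C\in\C_r}k(Z_C)$, we require:
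\begin{equation}\label{inv3}
\text{for each new $g$ there is $y$ with $p_{A_r}(y)<\e_r$ and $\|\lambda_C(y)-g(C)\|<\e_r$ for all $C\in\C_r$.}
\end{equation}
This is trivial for $r=0$.

Suppose stage $r$ is complete. Let $N=\e_r\Z/\Z$. Let $J$ be the finite set of pairs $j=(g,i)$, where $g:\C_r\to N$ is new and $i\in\{0,1\}$. The sets $O_C\cap P^{\overline{\rho(C)}+1}$ are not slim. Apply Lemma \ref{fresh} to them, with one copy for each $u\in N^J$, taking as $A$ the set $A_r$ together with the labels. We get characters $q_{C,u}\in O_C\cap P^{\overline{\rho(C)}+1}$. Correcting the elements given by \eqref{inv3}, we also get, for each $j=(g,i)\in J$, an element $y_j$ with
$$p_{A_r}(y_j)<2\e_r,\qquad\|\lambda_C(y_j)-g(C)\|<2\e_r,\qquad\|q_{C,u}(y_j)-u_j\|<\e_r$$
for all $C$ and $u$.

Fix $C\in\C_r$. Choose a small clopen neighborhood $C^*\subset C$ of $Z_C$ and a small neighborhood $O_{C^*}$ of $\lambda_C$ such that, for all $j=(g,i)$,
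$$\|k(c)(y_j)\|<2\e_r\quad(c\in C^*),\qquad\|\xi(y_j)-g(C)\|<2\e_r\quad(\xi\in O_{C^*}).$$
Partition $C\setminus C^*$ into clopen sets $C'$ of diameter less than $\e_{r+1}$, each having a single $u\in N^J$ such that
$$\|u_j+i\,k(c)(y_j)-g(C)\|<\e_r\qquad(c\in C',\ j=(g,i)\in J).$$
This is possible because such a $u$ exists for each point $c$ and then works near $c$.

For such $C'$ and $u$, let $O'\subset O_C$ be an open neighborhood of $q_{C,u}$ on which $\|\xi(y_j)-u_j\|<\e_r$ for all $j$. The set $O'\cap P^{\overline{\rho(C)}}$ is not slim. It lies in $P^{\overline{\rho(C')}+2}$, since $\rho(C')<\rho(C)$. Choose all the labels $\lambda_{C'}$ in these sets by Lemma \ref{fresh}, with accuracy $\e_{r+1}$, taking as $A$ the set $A_{r+1}$ together with the old labels. This gives \eqref{inv3} for $r+1$. Finally choose $O_{C'}$ with closure in $O'$.

Let $\phi:T\to P$ be the limit map. The inequalities above give $\|a_i[y_j]-g\|\le4\e_r$ for $j=(g,i)$, where $g$ is regarded as a function on $T$. Consequently, for $i=0,1$,
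\begin{equation}\label{new}
\text{every new function on $\C_r$ is within $5\e_r$ of some $a_i[y]$.}
\end{equation}

\emph{Step 3: three equicontinuous sets.} Let $R_n$ be the cell of $\C_n$ containing $Z_T$. The map $\phi$ is constant on each core. In particular, $a_i(Z_T)$ is slim, hence equicontinuous.

The ranks of the cells containing a given point $c$ drop only finitely often. So these cells are eventually heirs, and they shrink to their common core. Thus $c\in Z_C$ for some cell $C$. The set $Z_C$ is then a neighborhood of $c$ in $\{\rho\ge\rho(c)\}$, and $a_i(Z_C)$ is slim. Since $\rho<\alpha$ outside $R_n$, Lemma \ref{image} gives $D^\alpha(a_i(T\setminus R_n))=\emptyset$. By the induction hypothesis, $a_i(T\setminus R_n)$ is equicontinuous.

For each $r$, only finitely many distinct cores have diameter at least $\e_r$. So the slim compact sets $k(Z)-k(Z)$, with $Z$ running over the cores, are finite in number or tend to $0$. By Propositions \ref{round} and \ref{slimseq}, their union $E$ is equicontinuous.

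\smallskip
\emph{Step 4: conclusion.} Let $\F_n$ consist of the real functions which, for some $r\ge n$, are constant on the cells of $\C_r$ and vanish outside $R_n\setminus R_r$. We check the conditions of Lemma \ref{tail} for $a_i$. Condition (i) is clear.

Let $f\in\F_n$, with $r$ as above. For $n\le s\le r$, let $f_s$ be the function which is constant on the cells of $\C_s$ and agrees with $f$ on their cores. Then $f_n=0$, $f_r=f$, and $f_s-f_{s-1}$ is a new function on $\C_s$. By \eqref{new}, $f$ is within $5\e_n$ of some $a_i[y]$. This is (ii).

Given $n$ and $\e$, let $U$ be the set where the seminorms associated with $a_i(Z_T)$, $a_i(T\setminus R_n)$ and $E$ are all less than $\e/2$. By Step 3 it is a neighborhood of $0$. Let $x\in U$. On each core, any two values of $a_i[x]$ differ by less than $\e/2$. By uniform continuity, for large $r$ the function $a_i[x]$ is within $\e$ of a constant on each cell of $\C_r$. This constant can be taken to be $0$ on $R_r$ and outside $R_n$. This is (iii).

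Hence $a_0(T)$ and $a_1(T)$ are equicontinuous, and so is $K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
Part (a) is Proposition \ref{bt}(b). For (b), a countable dense subset of $G$ separates the points of $\Gamma$, so all compact subsets of $\Gamma$ are metrizable. If the Mackey topology $\mu$ exists, Theorem \ref{C} applied to $(G,\mu)$ gives $\mu=\tau_g$. Conversely, if $\tau_g$ is compatible, it is the Mackey topology. The last assertion follows.
\end{proof}

\section{Applications}

\subsection{Groups of null sequences}

\begin{proof}[\bf Proof of Theorem \ref{D}]
Here $\Gamma=(X^\wedge)^{(\N)}$ and $G$ is separable and metrizable. The topology $\mathfrak u_0\ge\mathfrak p_0$ is complete metrizable \cite{DMT}. Part (b) is Theorem \ref{dmt} combined with Theorem \ref{cmpt}.

(a) A compact set $K\subset\Gamma$ is $\mathfrak u_0$-equicontinuous by Theorem \ref{cmpt}. So it annihilates $c_0(V)$ for some open subgroup $V$ of $X$. If $m$ is the index of $V$, then $mK\subset\{0\}$. Thus $G$ is of bounded type, and Theorem \ref{A} applies.

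(c) The group $X^\wedge$ contains an element $\xi$ of infinite order and an element $\eta\ne0$ of finite order. Let $\pi_n$ be the coordinate projections. The null sequence $(\xi\circ\pi_n)$ is not slim, so $G$ is not of bounded type. The sequence $(\eta\circ\pi_n)$ is also null, and its common kernel is a $\tau_g$-open subgroup. The sum $\sum_n\eta\circ\pi_n$ is finite at each point and vanishes on this subgroup. It is therefore a $\tau_g$-continuous character outside $\Gamma$. Now apply Theorem \ref{B}(b).
\end{proof}

\subsection{Countable groups and groups with countable dual}

\begin{theorem}\label{countable}
For a countable group $G\in\LQC$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ has a Mackey topology;
\item[(ii)] $G$ is bounded, or every character of $G$ is continuous.
\end{itemize}
In particular, the only Mackey group topology on a countable unbounded group is the discrete one.
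\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). A bounded group is of bounded type. If all characters are continuous, the discrete topology is compatible.

(i)$\Rightarrow$(ii). Let $G$ be unbounded. The group $\Gamma$ is dense in the compact metrizable group $Y={\rm Hom}(G,\T)$. It is unbounded, hence not slim. Finitely many translates of any neighborhood of $0$ cover $\Gamma$, so no such neighborhood is slim. Thus $\Gamma$ contains a spread null sequence, and $\tau_g$ is compatible by Theorem \ref{B}(b).

It remains to see that $\tau_g$ is discrete. This is a case of a theorem of Au\ss enhofer and Chasco \cite{A1,Ch}, and we recall the argument. Let $Y=V_0\supset V_1\supset\cdots$ be an open base at $0$. For $x\ne0$, let $n(x)$ be the largest $n$ such that $\|\chi(x)\|>1/4$ for some $\chi\in V_n$. By density we can choose such a character $\chi_x$ in $\Gamma\cap V_{n(x)}$. The polar of each $V_n$ in $G$ is finite, so $n(x)\to\infty$. Hence $K=\{0\}\cup\{\chi_x:x\neq0\}$ is compact, and $p_K(x)>1/4$ for all $x\ne0$.
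\end{proof}

So the $p$-adic topology on $\Z$ and the usual topology on $\Q$, which were known not to be Mackey (see \cite{AB,ABDM}), have no associated Mackey topology at all.

\begin{example}
Give $\Z(2)^{(\N)}$ the product topology and $\Z$ the discrete one. Both are metrizable Mackey groups. Their product is countable and unbounded and has discontinuous characters, so it has no Mackey topology. It contains $\Z(2)^{(\N)}$ as an open subgroup. This gives a negative answer to the question in \cite[Section 3]{ABDM} whether a group with an open Mackey subgroup is Mackey.
\end{example}

\begin{corollary}
A precompact metrizable group is Mackey if and only if every null sequence in its dual is slim. If its completion is connected, this means that every such sequence is eventually zero.
\end{corollary}

\begin{proof}
Equicontinuous sets are finite here, so a $g$-barrelled group is of bounded type. Compact subsets of $\Gamma$ are metrizable, so bounded type can be tested on null sequences, as at the start of Section 5. Apply Theorem \ref{A}. If the completion is connected, then $\Gamma$ is torsion-free and slim sets are finite.
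\end{proof}

\subsection{Locally convex spaces}

Conjecture 8.1 of \cite{DMT} asserted that metrizable locally convex spaces are Mackey groups. It was disproved in \cite{G1}. We can give its exact range of validity, without assuming separability.

\begin{theorem}\label{lcs}
For a metrizable real locally convex space $(V,\tau)$ the following are equivalent:
\begin{itemize}
\item[(i)] $V$ is barrelled;
\item[(ii)] $V$ is a Mackey group;
\item[(iii)] the group $V$ has a Mackey topology.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{cmpt}, only (iii)$\Rightarrow$(i) needs proof. Let $\mu$ be the Mackey topology, and identify $V^\wedge$ with $V'$ by reduction modulo $1$.

Suppose $V$ is not barrelled, and let $(U_n)$ be a decreasing base at $0$. There is a pointwise bounded sequence $(f_n)$ in $V'$ with $\sup_{U_n}|f_n|>n$. The seminorm $q=\sup_n|f_n|/n$ is not $\tau$-continuous. The set $K=\{tf_n/n:|t|\le1,\ n\in\N\}$ is compact, metrizable and not slim. By Theorem \ref{C}, $p_K=\min(q,1/2)$ is $\mu$-continuous.

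So $\tau$ and $q$ generate a locally convex topology which is coarser than $\mu$, hence has dual $V'$, and is strictly finer than $\tau$. This is impossible, since a metrizable locally convex space is a Mackey space.
\end{proof}

\subsection{A group of weight $\aleph_1$}

The following example shows that Theorems \ref{A} and \ref{B}(b) fail if the countability hypotheses are removed.

\begin{example}\label{sharp}
Let $G_1=\Z(2)^{(\omega_1)}$, with the subgroups $\Z(2)^{(\omega_1\setminus\beta)}$, $\beta<\omega_1$, as a base at $0$. Its dual $\Gamma_1$ consists of the countably supported elements of $\Z(2)^{\omega_1}$. A subset of $\Gamma_1$ is equicontinuous iff the union of its supports is countable. Let $G_2=(c_0(\T),\mathfrak u_0)$. It is $g$-barrelled, with countable dual $\Gamma_2=\Z^{(\N)}$.

The group $G=G_1\times G_2$ is not $g$-barrelled and not of bounded type, as the coordinate characters of $G_1$ and of $G_2$ respectively show. Nevertheless it is Mackey.

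First, a compact subgroup $H\subset\Gamma_1$ has countable support. Otherwise uncountably many coordinates are non-zero on $H$. Their restrictions to $H$ contain an uncountable family which is either constant or linearly independent over $\Z(2)$. In both cases duality gives an element of $H$ with uncountable support, which is impossible.

Now let $A\subset\Gamma_1\times\Gamma_2$ be equicontinuous for a compatible topology. Its projection to $\Gamma_2$ is relatively compact, hence equicontinuous. By Proposition \ref{bt}(a) and the preceding paragraph, $A_0=(A-A)\cap\Gamma_1$ has countable support. Since $\Gamma_2$ is countable, $A$ is covered by countably many translates of $A_0$. So the projection of $A$ to $\Gamma_1$ is equicontinuous as well, and $A$ is equicontinuous on $G$.
\end{example}

\section{Open questions}

Theorem \ref{A} decides the Mackey property for all metrizable groups. The existence of the Mackey topology is decided here for those which are separable, of bounded type, or locally convex spaces.

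\begin{question}
Let $G\in\LQC$ be metrizable, non-separable and not of bounded type. If $G$ has a Mackey topology, must it be $\tau_g$?
\end{question}

Example \ref{sharp} depends on torsion in the dual group.

\begin{question}
Is every Mackey group with torsion-free dual $g$-barrelled?
\end{question}

By Theorems \ref{A} and \ref{B}, the answer to the last question is positive for metrizable groups and for separable groups.

\end{document}
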